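\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\B}{\mathbb{B}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Sharp exponents for semisolid homeomorphisms]{Sharp exponents and radii for semisolid and locally weakly quasisymmetric homeomorphisms in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasihyperbolic metric; semisolidity; locally weak quasisymmetry; H\"older exponent; quasiconvex metric space.}

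\begin{abstract}
Huang, Rasila, Wang and Zhou proved that, in complete quasiconvex spaces, semisolidity in every subdomain, semisolidity with a control function $\mu\max\{t^\alpha,t\}$, and $q$-locally weak $H$-quasisymmetry are equivalent. We prove a sharp form of this theorem. For semisolid mappings of a $c$-quasiconvex space we find the optimal exponent $\alpha$, for every control function and every $c$, and the optimal range $q<2/(1+c)$. Here neither completeness nor any condition on the target space is needed. For locally weakly $H$-quasisymmetric mappings into a $c'$-quasiconvex space we find the optimal exponent when the source is geodesic, when the target is geodesic, and when $H\geq 1.71$. In the last two cases it is $\log_2(1+1/(c'H))$. In the remaining cases we determine it up to a factor $2$ and show that it can depend on $c$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-1}

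Gehring and Osgood \cite{GO} showed that a quasiconformal mapping between proper subdomains of $\IR^n$ sends points at quasihyperbolic distance $t$ to points at quasihyperbolic distance at most $\mu\max\{t^\alpha,t\}$. V\"ais\"al\"a based his theory of free quasiconformality in Banach spaces on inequalities of this kind \cite{Vai}. For weakly quasisymmetric mappings of quasiconvex metric spaces, the quasi-invariance of the quasihyperbolic metric is due to Huang and Liu \cite{HL}. Huang, Rasila, Wang and Zhou \cite{HRWZ} then characterized the mappings which satisfy such an inequality in every subdomain. The purpose of this paper is to find the best parameters in their characterization. We begin with the definitions.

Throughout, $X$ and $Y$ are metric spaces, distances are written $|x-y|$, and $f:G\to G'$ is a homeomorphism between domains (open connected sets) $G\subset X$ and $G'\subset Y$ with nonempty boundaries. Then every subdomain of $G$ or $G'$ has nonempty boundary, and $G$ counts as a subdomain of itself. A space is \emph{$c$-quasiconvex} if any two points $x,y$ are joined by a curve $\gamma$ of length $\ell(\gamma)\leq c|x-y|$. It is \emph{geodesic} if this holds with $c=1$. For a domain $D$ we let $\delta_D(z)$ be the distance from $z$ to $\partial D$, and
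$$k_D(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{\delta_D(z)}$$
is the \emph{quasihyperbolic distance}. The infimum is over the rectifiable curves joining $x$ and $y$ in $D$, and $\inf\emptyset=\infty$. We write $\B(z,r)$ for an open ball and $\B^G(z,r)$ for the component of $\B(z,r)\cap G$ containing $z$.

\begin{defin}
Let $\varphi$ be a homeomorphism of $[0,\infty)$ with $\varphi(t)\geq t$, and let $0<s\leq M$. In a subdomain $D$ of $G$, the mapping $f$ is
\begin{enumerate}
\item \emph{$\varphi$-semisolid} if $k_{f(D)}(f(x),f(y))\leq\varphi(k_D(x,y))$ for all $x,y\in D$;
\item \emph{$(s,M)$-semisolid} if $k_D(x,y)\leq s$ implies $k_{f(D)}(f(x),f(y))\leq M$.
\end{enumerate}
We add the word \emph{fully} if the condition holds in every subdomain of $G$. We say that $f$ \emph{has the exponent} $\alpha\in(0,1]$ if it is fully $\varphi$-semisolid with $\varphi(t)=\mu\max\{t^\alpha,t\}$ for some $\mu\geq1$.
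\end{defin}

A mapping with the exponent $\alpha$ has every smaller exponent, and a $\varphi$-semisolid mapping is $(s,\varphi(s))$-semisolid for each $s>0$.

\begin{defin}
Let $H\geq1$ and $0<q<1$. The mapping $f$ is \emph{weakly $H$-quasisymmetric} in a set $E\subset G$ if, for $x,a,b\in E$,
$$|x-a|\leq|x-b|\quad\text{implies}\quad|f(x)-f(a)|\leq H|f(x)-f(b)|.$$
It is \emph{$q$-locally weakly $H$-quasisymmetric} if this holds in $\B^G(z,q\delta_G(z))$ for every $z\in G$.
\end{defin}

\begin{Thm}[{\cite[Theorem 1]{HRWZ}}]\label{Thm-A}
Let $X$ be $c$-quasiconvex and complete, and let $Y$ be $c'$-quasiconvex. The following are quantitatively equivalent:
\begin{enumerate}
\item $f$ is fully $\varphi$-semisolid for some $\varphi$;
\item $f$ has some exponent $\alpha$;
\item $f$ is $q$-locally weakly $H$-quasisymmetric for some $q$ and $H$.
\end{enumerate}
\end{Thm}

Related equivalences appear in \cite{LYXY}. The most recent extension known to us is due to Luo, Rasila, Yang and Zhou, and it contains the following.

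\begin{Thm}[{\cite[Theorem 1.4]{LRYZ}}]\label{Thm-B}
If $X$ and $Y$ are both quasiconvex and complete, then the conditions in Theorem \ref{Thm-A} hold if and only if $f$ is coarsely Lipschitz in the quasihyperbolic metric of every subdomain, with uniform constants.
\end{Thm}

By Lemma \ref{lem-chain} below, the last condition amounts to full $(s,M)$-semisolidity. These results do not identify the exponent. In \cite{HRWZ} it comes from the theorem of Tukia and V\"ais\"al\"a \cite{TV} on power quasisymmetry, and the radius obtained there is $q=(2+c_0)^{-3}c^{-1}$ with $c_0=(1+\sqrt3)/2$. This leads to the following problem.

\begin{prob}\label{prob-1}
What are the best $\alpha$ and $q$ in Theorem \ref{Thm-A}, and which assumptions on the spaces are needed to obtain them?
\end{prob}

Our first result solves this problem for the implications that start from semisolidity.

\begin{thm}\label{thm-1}
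Suppose that $X$ is $c$-quasiconvex, that $Y$ is any metric space, and that $f$ is fully $(s,M)$-semisolid. Then the following statements hold.
\begin{enumerate}
\item The mapping $f$ has the exponent
\begin{equation}\label{eq-alpha}
\alpha=\frac{\log(1-e^{-M})}{\log(1-e^{-s/c})},
\end{equation}
with $\mu=\mu(c,s,M)$.
\item If $0<q<2/(1+c)$ and $z\in G$, then the whole ball $\B(z,q\delta_G(z))$ lies in $G$, and $f$ is weakly $H$-quasisymmetric in it, with $H=H(c,s,M,q)$.
\end{enumerate}
The exponent is the best possible for all $c$, $s$ and $M$. For every $c>1$ there is a fully semisolid mapping which is not $q$-locally weakly quasisymmetric for $q=2/(1+c)$. Both sharpness statements hold with $X$ complete and $Y$ geodesic.
\end{thm}

\begin{cor}\label{cor-1}
Suppose that $X$ is $c$-quasiconvex and that $f$ is fully $\varphi$-semisolid. Let
$$\alpha(\varphi,c)=\sup_{s>0}\frac{\log(1-e^{-\varphi(s)})}{\log(1-e^{-s/c})}.$$
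Then $f$ has every exponent $\alpha<\alpha(\varphi,c)$, with $\mu=\mu(c,\varphi,\alpha)$. It has the exponent $\alpha(\varphi,c)$ if the supremum is attained. For all $\varphi$ and $c$ there is such a mapping with no exponent larger than $\alpha(\varphi,c)$.
\end{cor}

We turn to the implication from (3) to (2) in Theorem \ref{Thm-A}. Let $c'\geq1$ and $H>1$. For an integer $n\geq1$, the function $\alpha\mapsto(n+1)^\alpha-n^\alpha$ increases strictly from $0$ to $1$ on $[0,1]$. We define $\alpha_n\in(0,1)$ and $\alpha_*$ by
\begin{equation}\label{eq-an}
(n+1)^{\alpha_n}-n^{\alpha_n}=\frac1{c'H^n},\qquad \alpha_*=\max_{n\geq1}\alpha_n.
\end{equation}
The maximum exists because $\alpha_n\leq(n+1)/(c'H^n)\to0$. Note that
$$\alpha_1=\log_2\Big(1+\frac1{c'H}\Big).$$

\begin{thm}\label{thm-2}
Suppose that $X$ is $c$-quasiconvex and complete, that $Y$ is $c'$-quasiconvex, and that $f$ is $q$-locally weakly $H$-quasisymmetric. If $H>1$, then
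\begin{enumerate}
\item $f$ has the exponent $\alpha_*$ when $c=1$;
\item $f$ has the exponent $\max\{\alpha_1,\alpha_*/2\}$ for every $c$.
\end{enumerate}
If $H=1$, then $f$ has the exponent $1$. In each case $\mu=\mu(c,c',H,q)$.
\end{thm}

\begin{cor}\label{cor-2}
For $H>1$, let $A(c,c',H)$ be the supremum of the exponents shared by all the mappings in Theorem \ref{thm-2}. Then
\begin{enumerate}
\item $A(1,c',H)=\alpha_*$;
\item $A(c,c',H)=\log_2(1+1/(c'H))$ for every $c$ whenever $\alpha_*=\alpha_1$, and in particular if $c'=1$ or $H\geq\log2/\log(3/2)=1.709\ldots$;
\item $\alpha_*/2\leq A(c,c',H)\leq\alpha_*$ in all cases;
\item $A(c,c',H)<\alpha_*$ if $c>1$ and the maximum in \eqref{eq-an} is attained at exactly one index $n$, with $n\geq2$.
\end{enumerate}
In {\rm(1)} and {\rm(2)} the supremum is attained.
\end{cor}

\begin{rem}
$(i)$ Theorem \ref{thm-1} shows that the implication from (1) to (2) in Theorem \ref{Thm-A}, and the implications from the coarse condition in Theorem \ref{Thm-B}, need neither completeness nor any assumption on $Y$. For the implication from (1) to (3), with the smaller $q$ above, this is already contained in \cite[Section 4]{HRWZ}. For freely quasiconformal mappings of Banach spaces, the range $q<1$ is due to V\"ais\"al\"a \cite[Theorem 7.9]{Vai}.

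$(ii)$ In Theorem \ref{thm-2}, completeness cannot be omitted; see \cite[Example 3.5]{LRYZ}. Nor can the quasiconvexity of $Y$, as the identity from $\IR$ to $(\IR,|\cdot|^{1/2})$ shows.

$(iii)$ One might expect that $A(c,c',H)=\alpha_*$ always. Corollary \ref{cor-2}(4) disproves this, and every $n\geq2$ occurs there for suitable $c'$ and $H$. We do not determine the exact value of $A$ when $c>1$ and $\alpha_*>\alpha_1$. This case can occur only if $c'>1$ and $H<1.71$.

$(iv)$ The number $\log_2(1+1/H)$ is familiar from the growth estimates for quasisymmetric functions on the real line \cite{Kel}. For the extremal growth of those functions, found by Hayman and Hinkkanen, see \cite{Hin} and the references therein.

$(v)$ Three devices below come from earlier work: puncturing the domain, chaining along a curve with equal steps, and following a short curve in $Y$ across the images of concentric spheres. See \cite{Vai}, \cite{HL}, \cite[Sections 4 and 5]{HRWZ} and \cite[Section 3]{LRYZ}. The sharp exponents come from a recursion for the length of the shortest such curve, in which no constant is lost at any step.
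\end{rem}

The sharpness statements rest on three examples. All the spaces in them are complete.

\begin{examp}\label{exa-1}
Let $c\geq1$, $0<\alpha\leq1$ and $\Phi(t)=-\log(1-(1-e^{-t})^\alpha)$. There is a mapping $f$, with $X$ $c$-quasiconvex and $Y$ geodesic, which is fully $\varphi$-semisolid for $\varphi(t)=\max\{t,\Phi(t/c)\}$ and has no exponent larger than $\alpha$.
\end{examp}

\begin{examp}\label{exa-2}
Let $c'\geq1$ and $H>1$.
\begin{enumerate}
\item[(a)] There is a weakly $H$-quasisymmetric mapping, with $X$ geodesic and $Y$ $c'$-quasiconvex, which has no exponent larger than $\alpha_*$.
\item[(b)] Under the assumptions of Corollary \ref{cor-2}{\rm(4)}, there are $\alpha<\alpha_*$ and a weakly $H$-quasisymmetric mapping, with $X$ $c$-quasiconvex and $Y$ $c'$-quasiconvex, which has no exponent larger than $\alpha$.
\end{enumerate}
\end{examp}

\begin{examp}\label{exa-3}
Let $c>1$ and $q=2/(1+c)$. There is a fully semisolid mapping, with $X$ $c$-quasiconvex and $Y$ geodesic, which is not weakly quasisymmetric in $\B^G(z,q\delta_G(z))$ for some $z\in G$.
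\end{examp}

The examples are constructed in Section \ref{sec-2}, and Section \ref{sec-3} collects some lemmas. Section \ref{sec-4} contains the proofs of Theorem \ref{thm-1} and Corollary \ref{cor-1}, and Section \ref{sec-5} those of Theorem \ref{thm-2} and Corollary \ref{cor-2}.

\section{Properties of the examples}\label{sec-2}

The first two examples live on $[0,\infty)$. For an interval $I=[a,b]$ with $0\leq a<b$, let $|I|=b-a$ and $\tau(I)=a/b$. A positive function $m$ of intervals defines a metric on $[0,\infty)$ if it is monotone under inclusion and \emph{subadditive}, that is, $m([a,b])\leq m([a,u])+m([u,b])$ for $a<u<b$. Since $J\subset I$ implies $\tau(J)\geq\tau(I)$, the product of a positive additive function of intervals and a positive nondecreasing function of $\tau$ is subadditive.

For $0<\alpha\leq1$ and $0<\tau<1$ we put
\begin{equation}\label{eq-w}
w_\alpha(\tau)=\frac{\alpha\tau^{\alpha-1}(1-\tau)}{1-\tau^\alpha}
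=\Big(\int_0^1\big(1+v(\tau^{-1}-1)\big)^{\alpha-1}dv\Big)^{-1}.
\end{equation}
Thus $w_\alpha(\tau)$ is nonincreasing in both $\tau$ and $\alpha$. It is at least $1$, and it exceeds $1$ if $\alpha<1$.

\subsection{The proof of Example \ref{exa-1}}

Let $N=c\alpha^{-1/(c-1)}$ if $c>1$, and $N=1$ if $c=1$. For $I=[a,b]$ define
$$m(I)=\frac{|I|}{\min\{c,1+N(1-\tau(I))\}}=\max\Big\{\frac{|I|}c,\Big(\frac1{|I|}+\frac Nb\Big)^{-1}\Big\}.$$
The first expression shows that $m$ is subadditive, and the second that it is monotone. Let $X$ be $[0,\infty)$ with this metric. We have $|I|/c\leq m(I)\leq|I|$, and $m(I)/|I|\to1$ as $|I|\to0$, uniformly away from $0$. Hence $X$ is complete and $c$-quasiconvex, and segments have their Euclidean lengths. Let $Y=[0,\infty)$ be Euclidean, $G=G'=[0,1)$ and $f(u)=u^\alpha$. Since
$$k_G(0,y)\leq-c\log(1-y)\quad\text{and}\quad k_{G'}(0,f(y))\geq y^\alpha,$$
the mapping $f$ has no exponent larger than $\alpha$.

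A subdomain $D$ of $G$ has the form $[0,b)$ or $(a,b)$. Let $\delta_0$ be the Euclidean distance to $\partial D$. For $x<y$ in $D$, write
$$k=k_D(x,y)=\int_x^yp_X\,du,\quad k'=k_{f(D)}(f(x),f(y))=\int_x^yp_Y\,du,\quad k_0=\int_x^y\frac{du}{\delta_0},$$
where $p_X(u)=1/\delta_D(u)$ and $p_Y(u)=\alpha u^{\alpha-1}/\delta_{f(D)}(u^\alpha)$.

\begin{claim}\label{cl-2.1}
$k'\leq\Phi(k_0)\leq k_0+\log(1/\alpha)$.
\end{claim}

By concavity, $\alpha u^{\alpha-1}/(u^\alpha-a^\alpha)\leq1/(u-a)$. Also $\alpha u^{\alpha-1}/(b^\alpha-u^\alpha)=w_\alpha(u/b)/(b-u)$. Therefore
$$p_Y(u)\leq\frac1{\delta_0(u)}+\frac{w_\alpha(u/b)-1}{b-u}.$$
We have $\Phi'(t)=w_\alpha(1-e^{-t})$. So the substitution $t=-\log(1-u/b)$ turns the integral of the last term into the integral of $\Phi'-1$ over an interval of length at most $k_0$. As $\Phi'-1$ is nonnegative and nonincreasing, this integral is at most $\Phi(k_0)-k_0$. This proves the first inequality. The second follows from $1-\tau^\alpha\geq\alpha(1-\tau)$.

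\medskip
The claim settles the case $c=1$. Let $c>1$ and $\nu(u)=\delta_0(u)/(u+\delta_0(u))$. The interval $I$ between $u$ and a Euclidean nearest point of $\partial D$ satisfies $1-\tau(I)\geq\nu(u)$. Moreover, by concavity,
$$\delta_{f(D)}(u^\alpha)\geq(u+\delta_0)^\alpha-u^\alpha\geq\alpha\delta_0(u+\delta_0)^{\alpha-1}.$$
Hence
$$p_X\geq\frac{\min\{c,1+N\nu\}}{\delta_0}\quad\text{and}\quad p_Y\leq\frac1{(1-\nu)\delta_0}.$$
There are three cases.

If $\nu\geq(c-1)/N$ on $[x,y]$, then $k\geq ck_0$, and Claim \ref{cl-2.1} gives $k'\leq\Phi(k/c)$.

If $\nu\leq(c-1)/c$ on $[x,y]$, then $1/(1-\nu)\leq\min\{c,1+c\nu\}$ there. Since $N\geq c$, we get $p_Y\leq p_X$ and $k'\leq k$.

In the remaining case, $[x,y]$ contains an interval $J$ on which $\nu\geq(c-1)/N$ and on which $\nu$ takes both values $(c-1)/N$ and $(c-1)/c$. As $\delta_0'=\pm1$, we have $|(\log\nu)'|\leq1/\delta_0$ almost everywhere, so $\int_Jdu/\delta_0\geq\log(N/c)$. Now $p_X\geq c/\delta_0$ on $J$, and $p_X\geq1/\delta_0$ elsewhere. By Claim \ref{cl-2.1},
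$$k\geq k_0+(c-1)\log(N/c)=k_0+\log(1/\alpha)\geq k'.$$
In every case $k'\leq\max\{k,\Phi(k/c)\}$.\qed

\subsection{The proof of Example \ref{exa-2}}

Let $0<\lambda<1$, $0\leq\eps<1$ and $0<\alpha<1$. For $I=[a,b]$ put
$$e(I)=\inf_{i=0,1,2,\ldots}|a-\lambda^ib|,\qquad m_X(I)=|I|+\eps e(I),\qquad\omega(I)=b^\alpha-a^\alpha.$$
The function $e$ is homogeneous and $1$-Lipschitz in each endpoint, and $e(I)\leq|I|$. It is subadditive, because $|a-\lambda^{i+j}b|\leq|a-\lambda^iu|+|u-\lambda^jb|$. Thus $m_X$ is strictly monotone and makes $[0,\infty)$ a complete $(1+\eps)$-quasiconvex space $X$.

Let $TI$ be the interval which starts at the right endpoint of $I$ and satisfies $m_X(TI)=m_X(I)$. By homogeneity, $TI=[b,g(\tau)b]$, where $\tau=\tau(I)$ and $g$ is decreasing. Hence $\tau(TI)$ is an increasing function of $\tau$, and
$$\frac{\omega(TI)}{\omega(I)}=Q(\tau):=\frac{g(\tau)^\alpha-1}{1-\tau^\alpha}.$$
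We write $T^j[0,1]=[r_j,r_{j+1}]$.

\begin{claim}\label{cl-2.2}
Suppose that $Q$ is nondecreasing, that $Q\leq1$, and that
\begin{equation}\label{eq-rj}
c'H^j(r_{j+1}^\alpha-r_j^\alpha)\geq1\quad\text{for all }j\geq1.
\end{equation}
Then $m_Y(I)=\inf_{j\geq0}H^j\omega(T^jI)$ makes $[0,\infty)$ a complete $c'$-quasiconvex space $Y$. The identity $X\to Y$ is weakly $H$-quasisymmetric, and its restriction to $G=G'=[0,1)$ has no exponent larger than $\alpha$.
\end{claim}

Each ratio $\omega(T^jI)/\omega(I)$ is a nondecreasing function of $\tau(I)$. So the same is true of $m_Y(I)/\omega(I)$. It follows that $m_Y$ is subadditive and, by \eqref{eq-rj}, that
\begin{equation}\label{eq-mY}
\omega(I)/c'\leq m_Y(I)\leq\omega(I).
\end{equation}
Let $J\subset I$. Then $\tau(T^jJ)\geq\tau(T^jI)$ and $m_X(T^jJ)\leq m_X(T^jI)$ for all $j$. By induction and the strict monotonicity of $m_X$, the right endpoint of $T^jJ$ is at most that of $T^jI$. Since $\omega([a,b])=b^\alpha(1-\tau^\alpha)$, we get $\omega(T^jJ)\leq\omega(T^jI)$. Thus $m_Y$ is monotone and defines a metric. By \eqref{eq-mY}, $Y$ is complete and $c'$-quasiconvex.

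The definition of $m_Y$ and the inequality $Q\leq1$ give
$$m_Y(TI)\leq m_Y(I)\leq Hm_Y(TI).$$
If $J$ and $I$ have a common endpoint and $m_X(J)\leq m_X(I)$, then $J\subset I$, or $TJ\subset I$, or $J\subset TI$. In each case $m_Y(J)\leq Hm_Y(I)$, which is weak $H$-quasisymmetry. Finally, $k_G(0,y)=O(y)$ as $y\to0$, while $k_{G'}(0,y)\geq m_Y([0,y])\geq y^\alpha/c'$ because $\delta_{G'}\leq1$. The claim is proved.

\medskip
For (a), take $\eps=0$ and $\alpha=\alpha_*$. Then $r_j=j$, and \eqref{eq-rj} follows from \eqref{eq-an}. Also $g(\tau)=2-\tau$, so that
\begin{equation}\label{eq-Q}
Q(\tau)=\frac{(2-\tau)^\alpha-1}{1-\tau}\cdot\frac{1-\tau}{1-\tau^\alpha}.
\end{equation}
By concavity both factors are increasing, and $Q(\tau)\to1$ as $\tau\to1$. So Claim \ref{cl-2.2} applies.

For (b), let $n\geq2$ be the maximizing index, $\lambda=n/(n+1)$ and $\tau_0=(1+\lambda)/2$. Choose $\alpha_0<\alpha_*$ with $\alpha_j<\alpha_0$ for all $j\neq n$. We verify the assumptions of Claim \ref{cl-2.2} for a small $\eps\in(0,c-1]$ and some $\alpha\in[\alpha_0,\alpha_*)$.

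If $\tau(I)\geq\tau_0$, then $e(I)=|I|$. Since $1/(2-\tau)\geq\tau$, it follows that $g(\tau)=2-\tau$ on $[\tau_0,1)$, and $Q$ is given there by \eqref{eq-Q}. On $(0,\tau_0]$, the equation $m_X([1,g])=m_X([\tau,1])$ shows that $g$ is Lipschitz with constant $(1+\eps)/(1-\eps)$, and that $g-1\geq(1-\tau)/(1+\eps)$. Using $\alpha g^{\alpha-1}/(g^\alpha-1)\leq1/(g-1)$ and \eqref{eq-w}, we obtain
$$(1-\tau)(\log Q)'(\tau)\geq w_{\alpha_*}(\tau_0)-\frac{(1+\eps)^2}{1-\eps}$$
almost everywhere on $(0,\tau_0]$, for all $\alpha\leq\alpha_*$. For small $\eps$ the right side is positive. Then $Q$ is nondecreasing on $[0,1)$, and $Q\leq1$.

Since $m_X([0,1])=1$, we have
$$r_{j+1}-r_j=1-\eps e([r_j,r_{j+1}])\in[(1+\eps)^{-1},1].$$
In particular $j-j\eps\leq r_j\leq j$. By concavity,
$$r_{j+1}^\alpha-r_j^\alpha\geq\frac{(j+1)^\alpha-j^\alpha}{1+\eps}.$$
For $j\neq n$, the numbers $c'H^j((j+1)^{\alpha_0}-j^{\alpha_0})$ exceed $1$ and tend to infinity. So for small $\eps$, \eqref{eq-rj} holds for all $j\neq n$ and all $\alpha\geq\alpha_0$.

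It remains to consider $j=n$. As $e([n,n+1])=0$, we have $r_{n+1}-r_n=1-O(\eps^2)$. On the other hand $e([n-1,n])>0$, because $(n-1)/n$ is positive and is not a power of $\lambda$. Hence $r_n\leq n-\kappa\eps$ for small $\eps$, with $\kappa>0$ independent of $\eps$. The function $u\mapsto(u+1)^{\alpha_*}-u^{\alpha_*}$ has negative derivative, so for small $\eps>0$
$$r_{n+1}^{\alpha_*}-r_n^{\alpha_*}>(n+1)^{\alpha_*}-n^{\alpha_*}=\frac1{c'H^n}.$$
Fix such an $\eps$. By continuity, \eqref{eq-rj} also holds for $j=n$ when $\alpha$ is slightly smaller than $\alpha_*$. This proves (b).\qed

\subsection{The proof of Example \ref{exa-3}}

Give $U=\{(u,v)\in\IR^2:v>0\}$ the length element $(|du|+|dv|)/v^2$. The resulting distance is
\begin{equation}\label{eq-d}
d(w_1,w_2)=\min_{T\geq\max\{v_1,v_2\}}\Big(\frac1{v_1}+\frac1{v_2}-\frac2T+\frac{|u_1-u_2|}{T^2}\Big).
\end{equation}
Indeed, a curve of maximal height $T$ has at least the displayed length, and equality holds for the curve which goes up, across and down. Put $h(u,v)=1/v$. Then $|h(w_1)-h(w_2)|\leq d(w_1,w_2)\leq h(w_1)+h(w_2)$. So the completion of $U$ is a geodesic space $X=U\cup\{p\}$ with $d(w,p)=h(w)$. We set $h(p)=0$ and give $X$ the metric
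$$|w_1-w_2|=\max\{d(w_1,w_2)/c,\ |h(w_1)-h(w_2)|\}.$$
It lies between $d/c$ and $d$, so $X$ is complete and $c$-quasiconvex. Let $G=U$, so that $\delta_G=h$. Let $Y=(\IR^2,\|\cdot\|_1)$ and $G'=U$, and let $f$ be the identity.

Let $w_0\in U$, $h_0=h(w_0)$ and $w_1,w_2\in\B(w_0,h_0/(4c))$. Then $h_0/2\leq h\leq3h_0/2$ on the $d$-geodesics from $w_1$ to $w_2$, and also on the straight segment. Hence
$$\tfrac14h_0^2\|w_1-w_2\|_1\leq d(w_1,w_2)\leq\tfrac94h_0^2\|w_1-w_2\|_1.$$
So $f$ is $(4c)^{-1}$-locally weakly $9c$-quasisymmetric. It is fully semisolid by Theorem \ref{thm-2}, whose proof does not use the examples.

Let $z=(0,1)$, so that $\delta_G(z)=1$, and put $v_0=1/(1-q)$. For $0<\eta<q$ and $u\geq0$, let $a_u$ be the point with first coordinate $u$ and
$$h(a_u)=1-q+\frac\eta{v_0+u}.$$
Taking $T=v_0+u$ in \eqref{eq-d}, we get
$$d(z,a_u)\leq1+h(a_u)-1/T<2-q=cq.$$
Also $|h(z)-h(a_u)|<q$. Thus the curve $u\mapsto a_u$ lies in $\B(z,q)$. So does the vertical segment from $z$ to $x=a_0$. Hence all these points belong to $\B^G(z,q)$. Now
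$$|x-z|\geq q-\eta\quad\text{and}\quad|x-a_u|\leq\max\{2(1-q+\eta)/c,\ \eta\},$$
where $2(1-q)/c=q(1-1/c)<q$. For small $\eta$ we therefore have $|x-a_u|\leq|x-z|$ for all $u$. But $|f(x)-f(a_u)|\geq u\to\infty$.\qed

\section{Auxiliary results}\label{sec-3}

\subsection{Quasihyperbolic metric and length metric}

The first three lemmas are standard, and we include their short proofs. For a domain $D$, let $d_D(x,y)$ be the infimum of the lengths of the curves joining $x$ and $y$ in $D$.

\begin{lem}\label{lem-basic}
Let $D$ be a domain with nonempty boundary in any metric space, and let $x\in D$.
\begin{enumerate}
\item For $y\in D$ we have $|x-y|\leq d_D(x,y)\leq(e^{k_D(x,y)}-1)\delta_D(x)$.
\item A curve $\gamma$ from $x$ to $y$ with $\ell(\gamma)<\delta_D(x)$ lies in $D$, and $k_D(x,y)\leq-\log(1-\ell(\gamma)/\delta_D(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ start at $x$ and be parametrized by arclength. Then $|\delta_D(\gamma(t))-\delta_D(x)|\leq t$. Both statements follow by integration, since a connected set which meets $D$ and misses $\partial D$ lies in $D$.
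\end{proof}

Suppose that $X$ is $c$-quasiconvex, and let $d=d_X$ be its length metric. Then $|x-y|\leq d(x,y)\leq c|x-y|$. The open $d$-balls are rectifiably connected. Therefore the components of open sets are open and rectifiably connected, and $k_D$ is finite for every subdomain $D$ of $G$. Let $\Delta_D(x)$ be the $d$-distance from $x$ to $\partial D$. Since a curve from $x\in D$ to $\partial G$ meets $\partial D$, we have
\begin{equation}\label{eq-Delta}
\delta_D(x)\leq\Delta_D(x)\leq c\delta_D(x)\quad\text{and}\quad\Delta_D(x)\leq\Delta_G(x).
\end{equation}

\begin{lem}\label{lem-length}
Suppose that $X$ is $c$-quasiconvex, that $D$ is a subdomain of $G$, and that $x\in D$.
\begin{enumerate}
\item If $d(x,y)<\Delta_D(x)$, then $y\in D$ and
$$k_D(x,y)\leq-c\log\big(1-d(x,y)/\Delta_D(x)\big).$$
\item If $0<r<\Delta_D(x)$, then $B=\{y:d(x,y)<r\}$ is a subdomain of $D$, and $\partial B=\{y:d(x,y)=r\}$ is a nonempty subset of $D$. In particular $\Delta_B(x)=r$.
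\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma$ be a curve from $x$ to $y$ of length less than $\Delta_D(x)$, parametrized by arclength. Then $c\delta_D(\gamma(t))\geq\Delta_D(x)-t>0$. Integrating and letting $\ell(\gamma)\to d(x,y)$ gives (1).

In (2), the set $\{y:d(x,y)=r\}$ is nonempty because $X$ is connected, and it contains $\partial B$. Conversely, almost shortest curves from $x$ to a point $y$ of this set contain points of $B$ arbitrarily close to $y$. The inclusions in $D$ follow from (1).
\end{proof}

\begin{lem}\label{lem-chain}
Suppose that $X$ is quasiconvex and that $f$ is $(s,M)$-semisolid in $D$. Then, for all $x,y\in D$,
$$k_{f(D)}(f(x),f(y))\leq M\big(1+k_D(x,y)/s\big).$$
\end{lem}

\begin{proof}
Let $n=\lfloor k_D(x,y)/s\rfloor+1$. Cut a curve from $x$ to $y$ of quasihyperbolic length less than $ns$ into $n$ parts of equal quasihyperbolic length, and use the triangle inequality.
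\end{proof}

\subsection{Two criteria for power bounds}

\begin{lem}\label{lem-decay}
Let $\rho:(0,R]\to[0,\infty)$ be nondecreasing, and let $\alpha>0$. Suppose that finitely many numbers $p_i>0$ and $\lambda_i\in(0,1)$ satisfy
$$\sum_ip_i\lambda_i^\alpha\geq1\quad\text{and}\quad\rho(r)\geq\sum_ip_i\rho(\lambda_ir)\ \text{ for }0<r\leq R.$$
Then $\rho(r)\leq\lambda^{-\alpha}(r/R)^\alpha\rho(R)$ for $0<r\leq R$, where $\lambda=\min_i\lambda_i$.
\end{lem}

\begin{proof}
The function $g(r)=\rho(r)/r^\alpha$ satisfies $g(r)\geq\min_ig(\lambda_ir)$. So there is a sequence $R=R_0>R_1>\cdots$ tending to $0$ with $R_{j+1}\geq\lambda R_j$ and $g(R_j)\leq g(R)$. If $R_{j+1}<r\leq R_j$, then $\rho(r)\leq g(R)R_j^\alpha\leq g(R)(r/\lambda)^\alpha$.
\end{proof}

\begin{lem}\label{lem-power}
Suppose that $X$ is quasiconvex, and let $\eps,C>0$ and $0<\alpha\leq1$. Suppose that, for every subdomain $D$ of $G$ and all $x,y\in D$ with $0<|x-y|\leq\eps\delta_D(x)$, the points $f(x)$ and $f(y)$ are joined in $Y$ by a curve of length at most
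$$C\Big(\frac{|x-y|}{\delta_D(x)}\Big)^\alpha\delta_{f(D)}(f(x)).$$
Then $f$ has the exponent $\alpha$, with $\mu=\mu(\eps,C,\alpha)$.
\end{lem}

\begin{proof}
Choose $t_0\in(0,1]$ with $2t_0\leq\eps$ and $C(2t_0)^\alpha\leq1/2$. Let $t=k_D(x,y)$. If $t\leq t_0$, then Lemma \ref{lem-basic}(1) gives $|x-y|\leq2t\delta_D(x)$. By Lemma \ref{lem-basic}(2),
$$k_{f(D)}(f(x),f(y))\leq-\log(1-C(2t)^\alpha)\leq2C(2t)^\alpha\leq1.$$
If $t>t_0$, then Lemma \ref{lem-chain}, with $s=t_0$ and $M=1$, gives the bound $2t/t_0$.
\end{proof}

\section{The proof of Theorem \ref{thm-1}}\label{sec-4}

In this section $X$ is $c$-quasiconvex and $f$ is fully $(s,M)$-semisolid. By Lemma \ref{lem-chain}, $k_{G'}$ is finite, and hence so is $d_{G'}$.

\subsection{Semisolidity and the exponent}

Let $\lambda=1-e^{-s/c}$, so that \eqref{eq-alpha} reads $\lambda^\alpha=1-e^{-M}$. Fix a subdomain $D$ and a point $x\in D$, and put $R=\lambda\Delta_D(x)$. For $0<r\leq R$ and $w\in G'$, let
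$$B_r=\{y:d(x,y)<r\},\qquad S_r=\partial B_r,$$
$$u_r(w)=\inf_{v\in S_r}d_{G'}(w,f(v)),\qquad\rho(r)=u_r(f(x)).$$
If $r_1<r$, then every curve in $G'$ from $f(x)$ to $f(S_r)$ meets $f(S_{r_1})$. So $\rho$ is nondecreasing.

\begin{claim}\label{cl-4.1}
If $0<r\leq R$ and $y\in S_{\lambda r}$, then
$$d_{G'}(f(x),f(y))\leq(e^M-1)\min\{\rho(r),u_r(f(y))\}.$$
\end{claim}

By Lemma \ref{lem-length}, $k_{B_r}(x,y)\leq-c\log(1-\lambda)=s$. Hence $k_{f(B_r)}(f(x),f(y))\leq M$. Since $f(S_r)\subset\partial f(B_r)$, we have $\delta_{f(B_r)}\leq u_r$ in $f(B_r)$. The claim follows from Lemma \ref{lem-basic}(1), applied in $f(B_r)$ at each of the two points.

\begin{claim}\label{cl-4.2}
$\rho(\lambda r)\leq\lambda^\alpha\rho(r)$ for $0<r\leq R$.
\end{claim}

For $y\in S_{\lambda r}$, Claim \ref{cl-4.1} gives
$$\rho(r)\leq d_{G'}(f(x),f(y))+u_r(f(y))\leq e^Mu_r(f(y)).$$
A curve in $G'$ from $f(x)$ to $f(S_r)$ passes through $f(y)$ for some such $y$. Its length is therefore at least $\rho(\lambda r)+e^{-M}\rho(r)$. Taking the infimum, we obtain $\rho(\lambda r)\leq(1-e^{-M})\rho(r)$, as claimed.

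\medskip
By Claim \ref{cl-4.2} and Lemma \ref{lem-decay}, $\rho(r)\leq\lambda^{-\alpha}(r/R)^\alpha\rho(R)$. For $v\in S_R$, Lemma \ref{lem-length}(1) gives $k_D(x,v)\leq s$. Hence, by Lemma \ref{lem-basic}(1),
$$\rho(R)\leq(e^M-1)\delta_{f(D)}(f(x)).$$
Now let $0<|x-y|\leq\lambda^2\delta_D(x)/c$ and put $r=d(x,y)/\lambda$. Then $r\leq R$ by \eqref{eq-Delta}, and Claim \ref{cl-4.1} yields
$$d_{G'}(f(x),f(y))\leq(e^M-1)\rho(r)<e^{2M}\Big(\frac{c|x-y|}{\lambda^3\delta_D(x)}\Big)^\alpha\delta_{f(D)}(f(x)).$$
Statement (1) of Theorem \ref{thm-1} follows from Lemma \ref{lem-power}.

\subsection{Semisolidity and locally weak quasisymmetry}

\begin{lem}\label{lem-puncture}
Let $K\geq1$, $x,a,b\in G$ and $r=|x-b|>0$. Suppose that $x$ is joined to $a$ by a curve $\gamma\subset G$ with $\ell(\gamma)\leq Kr$ and $\delta_G\geq r/K$ on $\gamma$. Then $|f(x)-f(a)|\leq H|f(x)-f(b)|$, where $H=H(c,K,s,M)$.
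\end{lem}

\begin{proof}
Let $\eps=1/(2cK)$, and let $y$ be the last point of $\gamma$ at distance at most $\eps r$ from $\{x,b\}$. Write $\{x,b\}=\{p,p^*\}$ with $|y-p|\leq\eps r$. Join $p$ to $y$ by a curve of length at most $r/(2K)$. This curve lies in $G$, at distance at least $r/(2K)$ from $\partial G$ and at least $r/2$ from $p^*$. Continuing along $\gamma$, we obtain a curve from $p$ to $a$ in $G$. It has length at most $(K+1)r$, and its distance from $\partial G\cup\{p^*\}$ is at least $\eps r$.

Let $D$ be the component of $G\setminus\{p^*\}$ containing this curve. Then $D$ is a domain and $\partial D\subset\partial G\cup\{p^*\}$. Hence $k_D(p,a)\leq(K+1)/\eps$, and Lemma \ref{lem-chain} gives
$$k_{f(D)}(f(p),f(a))\leq M_1:=M\Big(1+\frac{K+1}{\eps s}\Big).$$
Since $G$ is connected, $p^*\in\partial D$, and so $f(p^*)\in\partial f(D)$. By Lemma \ref{lem-basic}(1),
$$|f(p)-f(a)|\leq(e^{M_1}-1)|f(x)-f(b)|.$$
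As $p\in\{x,b\}$, we can take $H=e^{M_1}$.
\end{proof}

Let $0<q<2/(1+c)$, $\kappa=1-q(1+c)/2$, $z\in G$ and $\delta=\delta_G(z)$. Join each $x\in\B(z,q\delta)$ to $z$ by a curve $\gamma_x$ of length at most $c|x-z|$. Every $w\in\gamma_x$ satisfies
$$2|w-z|\leq|w-z|+|w-x|+|x-z|\leq(1+c)|x-z|<2(1-\kappa)\delta.$$
Thus $\gamma_x\subset G$ and $\delta_G\geq\kappa\delta$ on $\gamma_x$. In particular $\B(z,q\delta)\subset G$.

Let $x,a,b$ lie in this ball, with $0<|x-a|\leq|x-b|=r$. Then $r<2\delta$. If $r\leq\kappa\delta/(2c)$, join $x$ to $a$ by a curve of length at most $cr$. It lies in $G$, and $\delta_G\geq\kappa\delta/2\geq r$ on it. If $r>\kappa\delta/(2c)$, use the curve $\gamma_x\cup\gamma_a$. Its length is at most $2c\delta\leq4c^2r/\kappa$, and $\delta_G\geq\kappa r/2$ on it. In both cases Lemma \ref{lem-puncture} applies with $K=4c^2/\kappa$. This proves statement (2) of Theorem \ref{thm-1}.

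\subsection{Sharpness and the proof of Corollary \ref{cor-1}}

For $\Phi$ as in Example \ref{exa-1} and $s,M>0$, we have
\begin{equation}\label{eq-equiv}
\Phi(s/c)\leq M\quad\text{if and only if}\quad\alpha\geq\frac{\log(1-e^{-M})}{\log(1-e^{-s/c})}.
\end{equation}
So if $s\leq M$ and $\alpha$ is given by \eqref{eq-alpha}, the mapping in Example \ref{exa-1} is fully $(s,M)$-semisolid and has no larger exponent. The statement on $q=2/(1+c)$ is Example \ref{exa-3}. This completes the proof of Theorem \ref{thm-1}.

The positive statements in Corollary \ref{cor-1} follow from Theorem \ref{thm-1} with $M=\varphi(s)$. Since $\varphi(s)\geq s$, we have $0<\alpha(\varphi,c)\leq1$. For $\alpha=\alpha(\varphi,c)$, \eqref{eq-equiv} gives $\max\{s,\Phi(s/c)\}\leq\varphi(s)$ for all $s$. Hence the mapping in Example \ref{exa-1} is fully $\varphi$-semisolid.\qed

\section{The proof of Theorem \ref{thm-2}}\label{sec-5}

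We now work under the assumptions of Theorem \ref{thm-2}. Fix a subdomain $D$ of $G$ and a point $x\in D$. Put
$$R=\frac{q\delta_D(x)}{2c^2},\qquad K=\{y:|y-x|\leq R\},\qquad W=\B^G(x,q\delta_G(x)).$$
In this section $S_r=\{y:|y-x|=r\}$. By \eqref{eq-Delta}, $cR<\min\{\delta_D(x),q\delta_G(x)\}$. So every curve from $x$ of length at most $cR$ lies in $D\cap W$, and in particular $K\subset D\cap W$.

\subsection{Reduction to a growth estimate}

The next lemma is a version of \cite[Lemma 5.1]{HRWZ}. It is the only place where completeness is used.

\begin{lem}\label{lem-closed}
For $0<r\leq R$, the boundary of $f(\B(x,r))$ in $Y$ is contained in $f(S_r)$.
\end{lem}

\begin{proof}
Let $y,b,a\in K$ with $h=|y-b|>0$. Join $y$ to $a$ through $x$ by a curve in $W$ of length at most $2cR$. On it choose successive points $y=y_0,\ldots,y_N=a$ whose consecutive distances equal $h$, except that the last one may be smaller. Then $N\leq1+2cR/h$. Weak quasisymmetry in $W$ gives $|f(y_i)-f(y_{i-1})|\leq H^i|f(y)-f(b)|$. Since $a$ is arbitrary,
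$$0<\diam f(K)\leq2(1+2cR/h)H^{1+2cR/h}|f(y)-f(b)|.$$
Hence $f^{-1}$ is uniformly continuous on $f(K)$. As $K$ is complete and $f$ is continuous, $f(K)$ is complete, and so it is closed in $Y$. A boundary point of $f(\B(x,r))$ is therefore of the form $f(y)$ with $y\in K$. Since $f$ is a homeomorphism between open sets, $|y-x|=r$.
\end{proof}

For $0<r\leq R$, an \emph{$r$-curve} is a curve which starts at $f(x)$, ends on $f(S_r)$, and otherwise lies in $f(\B(x,r))$. By Lemma \ref{lem-closed}, every curve in $Y$ from $f(x)$ to a point outside $f(\B(x,r))$ begins with an $r$-curve. Let $\rho(r)$ be the infimum of the lengths of the $r$-curves. Then $\rho$ is nondecreasing, and $\rho(r)\leq c'|f(x)-w|$ for every $w\in Y\setminus f(\B(x,r))$. In particular,
\begin{equation}\label{eq-rhoR}
\rho(R)\leq c'\delta_{f(D)}(f(x)).
\end{equation}
Comparing a point $y\in S_r$ with the endpoints of the $r$-curves, we also get
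\begin{equation}\label{eq-rho}
\rho(r)/c'\leq|f(x)-f(y)|\leq H\rho(r).
\end{equation}
Thus $f(x)$ and $f(y)$ are joined by a curve of length at most $c'H\rho(|x-y|)$. By \eqref{eq-rhoR} and Lemma \ref{lem-power}, $f$ has the exponent $\alpha$, with $\mu$ as required, once we prove
\begin{equation}\label{eq-goal}
\rho(r)\leq C(r/R)^\alpha\rho(R)\quad\text{for }0<r\leq R,\text{ with }C=C(c',H).
\end{equation}

We shall use the following consequence of \eqref{eq-rho} and weak quasisymmetry. Suppose that $x=y_0,\ldots,y_{j+1}$ lie in $K$, that $|y_i-y_{i-1}|=h\leq R$ for $1\leq i\leq j$, and that $|y_{j+1}-y_j|\geq h$. Then
\begin{equation}\label{eq-step}
|f(y_{j+1})-f(y_j)|\geq\frac{\rho(h)}{c'H^j}.
\end{equation}

\subsection{The exponents $\alpha_n$}

\begin{claim}\label{cl-5.1}
Let $H>1$. If $n=1$ or $c=1$, then \eqref{eq-goal} holds with $\alpha=\alpha_n$ and $C=n+1$.
\end{claim}

Let $r=(n+1)h\leq R$. An $r$-curve begins with an $nh$-curve. Let $f(y)$ be the endpoint of this initial part, and $f(v)$ the endpoint of the whole curve. Then $|v-y|\geq h$. Moreover, $x$ is linked to $y$ in $K$ by $n$ steps of length exactly $h$. This is trivial for $n=1$, and for $c=1$ we subdivide a geodesic. By \eqref{eq-step}, the rest of the curve has length at least $\rho(h)/(c'H^n)$. Hence
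$$\rho(r)\geq\rho\Big(\frac{nr}{n+1}\Big)+\frac1{c'H^n}\,\rho\Big(\frac r{n+1}\Big).$$
By \eqref{eq-an}, Lemma \ref{lem-decay} applies with $\alpha=\alpha_n$, and the claim follows.

\medskip
This gives the exponent $\alpha_*$ when $c=1$, and the exponent $\alpha_1$ for all $c$.

\subsection{Chains along an arbitrary curve}

Let $\gamma:[0,1]\to K$ be the preimage of an $r$-curve, and let $h>0$. Put $t_0(h)=0$, and let $t_{j+1}(h)$ be the first time $t>t_j(h)$ with $|\gamma(t)-\gamma(t_j(h))|=h$. Since $|\gamma(1)-x|=r$, the time $t_j(h)$ exists whenever $jh\leq r$. By \eqref{eq-step},
\begin{equation}\label{eq-piece}
\ell\big(f\circ\gamma|_{[t_j(h),t_{j+1}(h)]}\big)\geq\frac{\rho(h)}{c'H^j}.
\end{equation}
If $H=1$, we take $r=R$ and sum over $j$. This gives $\rho(R)\geq\lfloor R/h\rfloor\rho(h)/c'$ for $h\leq R$, which implies \eqref{eq-goal} with $\alpha=1$. From now on $H>1$.

\begin{claim}\label{cl-5.2}
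Let $m\geq1$ and $k\geq2$ be integers, and let $\Sigma=\sum_{j=m}^{mk-1}H^{-j}$. If $0<\beta\leq1$ and
\begin{equation}\label{eq-beta}
(mk)^\beta\big(1-(k+1)^{-\beta}\big)<\Sigma/c',
\end{equation}
then \eqref{eq-goal} holds with $\alpha=\beta$ and $C=C(c',H,m,k,\beta)$.
\end{claim}

The image under $\gamma$ of $[t_j(h),t_{j+1}(h))$ lies in $\B(\gamma(t_j(h)),h)$. So any two points in the image of $[t_{ki}(h),t_{k(i+1)}(h))$ are at distance less than $(k+1)h$. This interval therefore cannot contain two consecutive times belonging to the step $(k+1)h$. By induction on $i$,
\begin{equation}\label{eq-nest}
t_i((k+1)h)\geq t_{ki}(h)\quad\text{whenever }i(k+1)h\leq r.
\end{equation}
Let $\lambda_l=(k+1)^{-l}/(mk)$ and $h_l=\lambda_lr$ for $l\geq0$. By \eqref{eq-nest}, $t_{mk}(h_{l+1})\leq t_m(h_l)$. Hence the intervals $[t_m(h_l),t_{mk}(h_l)]$ do not overlap. Summing \eqref{eq-piece} over them and taking the infimum over the $r$-curves, we get
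$$\rho(r)\geq\frac\Sigma{c'}\sum_{l\geq0}\rho(\lambda_lr).$$
Condition \eqref{eq-beta} says that $(\Sigma/c')\sum_{l\geq0}\lambda_l^\beta>1$. So Lemma \ref{lem-decay} applies to a finite partial sum, and the claim is proved.

\medskip
It remains to check \eqref{eq-beta} for $\beta=\alpha_n/2$, when $n\geq2$. Put $N=n+\frac12$ and
$$(m,k)=(\lfloor n/2\rfloor,3)\ \text{ if }n\neq3,\qquad(m,k)=(1,6)\ \text{ if }n=3.$$
Then $m(k+1)\leq2n+1$. Also
\begin{equation}\label{eq-mk}
\frac{m(k-1)}N>\frac12\log(k+1).
\end{equation}
Indeed, for $n\neq3$ the left side is at least $8/11>\log2$, and for $n=3$ it equals $10/7>\frac12\log7$. The mean of the indices $j=m,\ldots,mk-1$ is at most $n$. By the convexity of $j\mapsto H^{-j}$ and of $u\mapsto u^{\alpha_n-1}$,
$$\frac\Sigma{c'}\geq\frac{m(k-1)}{c'H^n}=m(k-1)\int_n^{n+1}\alpha_nu^{\alpha_n-1}du\geq m(k-1)\alpha_nN^{\alpha_n-1}.$$
On the other hand $mk\leq2N\leq N^2$, so that
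$$(mk)^\beta\big(1-(k+1)^{-\beta}\big)\leq N^{\alpha_n}\frac{\alpha_n}2\log(k+1).$$
Now \eqref{eq-beta} follows from \eqref{eq-mk}. Hence $f$ has the exponent $\alpha_*/2$, and Theorem \ref{thm-2} is proved.\qed

\subsection{The proof of Corollary \ref{cor-2}}

A geodesic space is $c$-quasiconvex for every $c\geq1$. So Example \ref{exa-2}(a) gives $A(c,c',H)\leq\alpha_*$. Together with Theorem \ref{thm-2}, this proves (1), (3), and the formula in (2) when $\alpha_*=\alpha_1$. Statement (4) is Example \ref{exa-2}(b).

To see when $\alpha_*=\alpha_1$, put $a_j=(j+1)^\alpha-j^\alpha$ for $j\geq0$ and $0<\alpha<1$. Then $a_{j+1}/a_j=Q(j/(j+1))$ with $Q$ as in \eqref{eq-Q}, so these ratios increase strictly and are less than $1$. Take $\alpha=\alpha_1$. If $Ha_2\geq a_1$, then $H^ja_j\geq Ha_1=1/c'$ for all $j\geq1$, and hence $\alpha_j\leq\alpha_1$.

If $c'=1$, then $Ha_2/a_1\geq Ha_1/a_0=1$. For any $c'$,
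$$a_2=\alpha\int_2^3u^\alpha\frac{du}u\geq\alpha2^\alpha\log\frac32\quad\text{and}\quad a_1=\alpha\int_1^2u^\alpha\frac{du}u\leq\alpha2^\alpha\log2.$$
So $Ha_2\geq a_1$ also holds when $H\geq\log2/\log(3/2)$. This completes the proof of (2).

Finally, every $n\geq2$ occurs in (4). Choose any $\alpha\in(0,1)$ and any $H$ with $a_n/a_{n+1}<H<a_{n-1}/a_n$. Then $H>1$, and the sequence $(H^ja_j)_{j\geq0}$ starts at $1$ and has a strict minimum at $j=n$. With $c'=1/(H^na_n)>1$ we obtain $\alpha_n=\alpha>\alpha_j$ for all $j\neq n$.\qed

\end{document}
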